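\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Inscribing Closed Non-$\sigma$-Porous Sets Without Local Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

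\begin{document}

\begin{abstract}
The inscribing problem asks whether a Suslin set which is not $\sigma$-porous must contain a closed set which is
not $\sigma$-porous. For strong, symmetric and $\langle g\rangle$-porosity the answer was known only in locally
compact spaces. We give a positive answer in all topologically complete metric spaces, for every porosity relation
which is definable and stable under small perturbations. We also show that an analytic subset of a separable Banach
space is $\sigma$-directionally porous as soon as all of its compact subsets are. Under $\ad$ these results hold for
arbitrary subsets of Polish spaces, and the corresponding $\sigma$-ideals are closed under wellordered unions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Like measure and category, porosity provides a $\sigma$-ideal of small sets. A set is porous if, arbitrarily near
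each of its points, it misses a ball whose radius is comparable to its distance from that point. It is
$\sigma$-porous if it is a countable union of porous sets. Such sets are meager, and in $\R^d$ they are null. They
were introduced by Dol\v{z}enko \cite{Dol}, and they have become standard exceptional sets in the differentiation
theory of infinite dimensional Banach spaces, where Lebesgue measure is not available (see \cite{Zaj05} and
\cite{LPT}). Varying the size or the position of the holes gives strong, lower, symmetric, directional and
$\langle g\rangle$-porosity. We recall these notions in Section~\ref{sec:adm}.

A basic question about any such $\sigma$-ideal is whether the largeness of a definable set can be seen on a closed
subset. For measure it can. For category it cannot, as the set of irrationals shows. For porosity the question is
known as the \emph{inscribing problem}: does every Suslin set which is not $\sigma$-porous contain a closed set which
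is not $\sigma$-porous? A positive answer reduces problems about Borel sets to problems about closed sets, and it is
used in this way in \cite{CR} and \cite{Rmo}.

For ordinary porosity, Zelen\'y and Pelant \cite{ZP} gave a positive answer in all topologically complete metric
spaces. Zaj\'{\i}\v{c}ek and Zelen\'y \cite{ZZlower} did the same for lower porosity, and also treated ball small and
$\sigma$-cone-supported sets. The theorems for the other relations above assume that the space is locally compact.
Under this assumption Zelen\'y and Zaj\'{\i}\v{c}ek \cite{ZZ} settled $\langle g\rangle$-porosity and symmetric
porosity, and Dole\v{z}al, Preiss and Zelen\'y \cite{DPZ} used an infinite game to settle further cases, including
strong porosity. See \cite{Zap} for another approach in compact spaces. Local compactness excludes every infinite
dimensional Banach space, and the resulting gap is noted in \cite{CR} in the case of $\langle g\rangle$-porosity.
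To our knowledge, the problem has remained open in these spaces for strong, symmetric, $\langle g\rangle$- and
directional porosity.

In this paper we remove local compactness. Theorem~\ref{thm:main} solves the inscribing problem in every topologically
complete metric space, separable or not, for every porosity relation which satisfies a definability condition and a
stability condition. It covers strong, symmetric and $\langle g\rangle$-porosity (Corollary~\ref{cor:list}), and it
gives a short new proof for ordinary and lower porosity. For directional porosity in a separable Banach space we get
more, as the inscribed set can be taken to be \emph{compact} (Theorem~\ref{thm:dir}). Nothing of the kind is true for
ordinary or strong porosity, since in infinite dimensions every compact set is strongly porous. Finally, assuming the
axiom of determinacy, we extend these results to all subsets of a Polish space and show that the $\sigma$-ideals are
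closed under wellordered unions (Theorem~\ref{thm:ad}). Directional porosity in nonseparable spaces is not covered by
our results.

Several ingredients of the proof are known. We certify that a set is not $\sigma$-porous by the argument of Foran's
lemma (\cite{For}, see also \cite{Zaj05}). The idea of filling the holes of a closed set with a discrete set of points
is used in \cite{ZP} and \cite{ZZ}. C\'uth, Rmoutil and Zelen\'y \cite{CRZ} built Foran schemes inside Suslin sets by
passing repeatedly to the kernel of the set of nonporosity points, and we take this step from them. The sets in their
schemes are Suslin and need not be closed. We stay inside Suslin sets by unfolding, that is, by producing witnesses one
digit at a time. As in the unfolding for Hausdorff dimension in \cite{CFJ}, we make room for infinitely many
requirements by letting the ratios of certain scales tend to $0$. What is new is the way in which the discrete sets are
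attached, which keeps the construction locally finite although no ball need be totally bounded.

Throughout, $(X,d)$ is a topologically complete metric space. This means that its topology is induced by some complete
metric, while porosity always refers to $d$. We write $B(x,r)$ for the open ball and put $\dist(x,\emptyset)=\infty$.
A set is $\eps$-separated if its distinct points are at distance at least $\eps$. A \emph{scheme} is a family
$\cC=(C_u)_{u\in\omega^{<\omega}}$ of closed subsets of $X$. We let
\[
S(\cC,u)=\bigcup_{\nu\in\omega^\omega,\ \nu\supseteq u}\ \bigcap_{k\in\omega} C_{\nu\res k}.
\]
Thus $S(\cC,u)=\bigcup_i S(\cC,u\conc i)$, and $S(\cC,u)\subseteq C_{u\res k}$ for all $k\le |u|$. The sets
$S(\cC,\emptyset)$ are the \emph{Suslin} sets. Every Borel set is Suslin, and in a Polish space the Suslin sets are the
analytic sets.

A relation $\bP(x,E)$ between points and subsets of $X$ is \emph{porosity-like} if it satisfies the following.
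\begin{itemize}
\item[(P1)] If $E\subseteq E'$ and $\bP(x,E')$, then $\bP(x,E)$.
\item[(P2)] If $E$ and $E'$ agree on a neighborhood of $x$, then $\bP(x,E)\Leftrightarrow\bP(x,E')$.
\item[(P3)] $\bP(x,E)\Leftrightarrow\bP(x,\ov E)$.
\end{itemize}
A set $E$ is \emph{$\bP$-porous} if $\bP(x,E)$ for all $x\in E$. We let $\cI=\cI_{\bP}$ be the $\sigma$-ideal of
countable unions of $\bP$-porous sets. We call a set \emph{thick} if it is nonempty and none of its nonempty relatively
open subsets is in $\cI$.

The next lemma is standard (see \cite{Rmo} and \cite{CRZ}). We give the proof because we will need to know that for
separable $X$ it uses only countable choice.

\begin{lemma}\label{lem:ker}
Let $\bP$ be porosity-like. Every set $H\notin\cI$ has a thick subset.
\end{lemma}

\begin{proof}
Let $\bigcup_n\mathcal B_n$ be a base for $X$ with each $\mathcal B_n$ a discrete family. If $X$ is separable, take each
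$\mathcal B_n$ to have one element. Let $G$ be the union of the basic sets $U$ with $H\cap U\in\cI$, and for each such $U$
write $H\cap U=\bigcup_k H_{U,k}$ with $H_{U,k}$ $\bP$-porous. For fixed $n$ and $k$, the union of the sets $H_{U,k}$ with
$U\in\mathcal B_n$ is $\bP$-porous by (P2). Hence $H\cap G\in\cI$, and $E=H\setminus G$ is nonempty. If a basic set $U$ meets
$E$, then $H\cap U\notin\cI$, and so $E\cap U\notin\cI$.
\end{proof}

\section{Admissible Porosity Relations}\label{sec:adm}

Our two conditions say that the nonporosity points of a closed set form a definable set, and that nonporosity at $x$
survives an approximation whose error tends to $0$ fast enough as we approach $x$. The rate may be as fast as we like.

\begin{definition}\label{def:adm}
A \emph{gauge} is a nondecreasing function $\varphi\colon(0,\infty)\to(0,\infty)$. We say that $F$
\emph{$\varphi$-shadows} $E$ at $x$ if $x\in F$ and
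\[
\dist(y,F)\le\varphi(d(x,y))
\]
for all $y\in E\setminus\{x\}$ sufficiently close to $x$. For closed $E$ let $N(E)=\{x\in E\colon \neg\bP(x,E)\}$.
A porosity-like relation $\bP$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $N(E)$ is Suslin for every closed $E$.
\item[(A2)] There is a gauge $\varphi$ such that $\neg\bP(x,F)$ holds whenever $E$ is closed, $x\in N(E)$, and $F$
$\varphi$-shadows $E$ at $x$.
\end{itemize}
\end{definition}

\begin{remark}
If $x\in E$ and $F$ $\varphi$-shadows $E$ at $x$, then for all $z\ne x$ sufficiently close to $x$,
\begin{equation}\label{eq:shadow}
\dist(z,F)\le\dist(z,E)+\varphi(3d(x,z)).
\end{equation}
Indeed, $\dist(z,E)\le d(x,z)$, so in computing $\dist(z,E)$ we need only consider points $y\in E$ with
$d(x,y)\le 3d(x,z)$. Each of these has $\dist(y,F)\le\varphi(3d(x,z))$.
\end{remark}

We now check that the usual relations are admissible. In each example (P1)--(P3) are immediate from the definition.

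\begin{example}\label{ex:ord}
Let $\theta(x,r,E)=\sup\{\dist(z,E)\colon d(x,z)<r\}$. The set $E$ is \emph{porous}, \emph{strongly porous} or
\emph{lower porous} at $x$ if, respectively,
\[
\limsup_{r\to0^+}\frac{\theta(x,r,E)}{r}>0,\qquad
\limsup_{r\to0^+}\frac{\theta(x,r,E)}{r}\ge1,\qquad
\liminf_{r\to0^+}\frac{\theta(x,r,E)}{r}>0.
\]
The function $\theta$ is lower semicontinuous in $x$ and monotone in $r$. The limits can therefore be taken along the
rationals and are Borel in $x$, which gives (A1). For (A2) take $\varphi(s)=s^2$. By \eqref{eq:shadow} we have
$\theta(x,r,F)\le\theta(x,r,E)+9r^2$ for small $r$, so neither limit increases when $E$ is replaced by $F$.
\end{example}

\begin{example}\label{ex:sym}
Let $X\ne\{0\}$ be a Banach space and put
\[
p(x,E)=\limsup_{v\to0}\frac{\min\{\dist(x+v,E),\dist(x-v,E)\}}{\|v\|}.
\]
The set $E$ is \emph{symmetrically porous} at $x$ if $p(x,E)>0$. For $0<c\le1$ it is \emph{$c$-symmetrically porous}
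at $x$ if $p(x,E)\ge c$. The function $p(\cdot,E)$ is the limit of a decreasing sequence of lower semicontinuous
functions, which gives (A1). Again (A2) follows from \eqref{eq:shadow} with $\varphi(s)=s^2$.
\end{example}

\begin{example}\label{ex:g}
Let $g\colon[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $g(0)=0$ and $g(s)>s$ for $s>0$. Put
$g(\infty)=\infty$. The set $E$ is \emph{$\langle g\rangle$-porous} at $x$ if every neighborhood of $x$ contains a point
$z$ with $d(x,z)<g(\dist(z,E))$. This definition leaves no room for error, so we pass to another relation with the same
$\sigma$-ideal. Let $g^m$ be the $m$th iterate of $g$, and let $\bP(x,E)$ say that $E$ is $\langle g^m\rangle$-porous at $x$
for some $m\ge1$.

To see that $\cI_\bP$ consists of the $\sigma$-$\langle g\rangle$-porous sets, it is enough to show that for
$f=g^m$ every $\langle f\circ f\rangle$-porous set $D$ is $\sigma$-$\langle f\rangle$-porous. Reductions of this kind go back
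to \cite{Zaj76}. The points of $D$ at which $D$ is $\langle f\rangle$-porous form an $\langle f\rangle$-porous set. Every other
point of $D$ is in one of the sets
\[
D_k=\bigl\{y\in D\colon d(y,z)\ge\min\{1/k,f(\dist(z,D))\}\text{ for all }z\in X\bigr\},\qquad k\ge1.
\]
Let $x\in D_k$. For $z$ close to $x$ we have $f(\dist(z,D))<1/k$, and so $\dist(z,D_k)\ge f(\dist(z,D))$. For such $z$, the
inequality $d(x,z)<f(f(\dist(z,D)))$ implies $d(x,z)<f(\dist(z,D_k))$. Hence $D_k$ is $\langle f\rangle$-porous.

The points at which $E$ is $\langle g^m\rangle$-porous form a $G_\delta$ set, which gives (A1) for $\bP$. For (A2), let
$a_m$ be the inverse function of $g^m$, so that $a_{m+1}(s)<a_m(s)$ for $s>0$. Then $\neg\bP(x,E)$ says that for each $m$ we have
$\dist(z,E)\le a_m(d(x,z))$ for all $z$ near $x$. Define a gauge by
\[
\varphi(3s)=\min\{a_m(u)-a_{m+1}(u)\colon 1\le m\le 1/s,\ s\le u\le1\}\qquad(0<s\le1),
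\]
and $\varphi(s)=\varphi(3)$ for $s>3$. Suppose that $x\in N(E)$ and $F$ $\varphi$-shadows $E$ at $x$, and fix $m$. When
$s=d(x,z)>0$ is small, \eqref{eq:shadow} gives $\dist(z,F)\le a_{m+1}(s)+\varphi(3s)\le a_m(s)$. Thus $\neg\bP(x,F)$.
\end{example}

\begin{example}\label{ex:dir}
Let $X$ be a separable Banach space. The set $E$ is \emph{directionally porous} at $x$ if for some $v\in X$,
\[
q(x,v,E)=\limsup_{\lambda\to0^+}\frac{\dist(x+\lambda v,E)}{\lambda}>0.
\]
For $x\in E$, the function $q(x,\cdot,E)$ is $1$-Lipschitz and positively homogeneous. So it is enough to test the vectors
$v$ in a countable dense subset of the unit ball. Since $q$ is Borel in $x$, we get (A1). Once more (A2) follows from
\eqref{eq:shadow} with $\varphi(s)=s^2$.
\end{example}

The last example shows that the inscribing theorem is false if (A2) is omitted.

\begin{example}\label{ex:density}
On $\R$, let $\bP(x,E)$ say that $x$ is not a Lebesgue density point of $\ov E$. This relation is porosity-like and
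satisfies (A1). Every $\bP$-porous set is nowhere dense, so a dense $G_\delta$ set $A$ of measure zero is not in $\cI$. But
every closed subset of $A$ is null, and hence $\bP$-porous.
\end{example}

\section{The Unfolded Tree}\label{sec:tree}

In this section $\bP$ is an admissible relation and $\varphi$ is a gauge as in (A2). We fix a complete metric $d'$
which induces the topology of $X$. Distances refer to $d$ unless $d'$ is mentioned.

We start with the step that extends finitely many witnesses at once. A \emph{partial witness} for a set $H$ is a pair
$(\cC,u)$ with $H\subseteq S(\cC,u)$.

\begin{lemma}\label{lem:ext}
Let $H\notin\cI$, let $(\cC_1,u_1),\dots,(\cC_k,u_k)$ be partial witnesses for $H$, and let $\eta>0$. There are a thick set
$E\subseteq H$ of $d'$-diameter at most $\eta$ and digits $i_1,\dots,i_k$ such that each $(\cC_j,u_j\conc i_j)$ is a partial
witness for $E$.
\end{lemma}

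\begin{proof}
The set $H$ is the union of the countably many sets $H\cap\bigcap_{j\le k}S(\cC_j,u_j\conc i_j)$, so one of them is not
in $\cI$. Take a thick subset of it by Lemma~\ref{lem:ker}, and intersect this with a small open ball around one of its points.
\end{proof}

The main theorem gives somewhat more than a closed subset. The extra information will be used in Section~\ref{sec:app}.

\begin{theorem}\label{thm:main}
Let $\bP$ be an admissible relation on a topologically complete metric space $X$, and let $A\subseteq X$ be a Suslin set
which is not $\sigma$-$\bP$-porous. Then $A$ contains a closed set $F$ which is not $\sigma$-$\bP$-porous.

Moreover, there are a nonempty complete metric space $M$, separable if $X$ is, and a continuous surjection $h\colon M\to F$
such that $h^{-1}(D)$ is nowhere dense in $M$ for every $\bP$-porous set $D$.
\end{theorem}

Here is the plan. We build a tree of thick sets $E_t$, and let $F_t$ be the set of limits of the branches through $t$.
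Each node $t$ has one child $t^*$, its \emph{core}, which lies inside $N(\ov{E_t})$. Its other children are tiny
\emph{satellites}, placed so that $F_t$ shadows $\ov{E_t}$ at every point of $F_{t^*}$. There is an apparent circularity,
since the satellites of $t$ must surround $F_{t^*}$, which depends on the satellites of all deeper nodes. We avoid it by adding
satellites in stages and making deeper nodes work at much smaller scales. At each stage $F_{t^*}$ is then already known as
accurately as $t$ requires. The satellites which serve all the descendants of $t^*$ are attached to the single node $t$ and are
drawn from a single separated set at each stage. They can therefore accumulate only on $F_{t^*}$, and this is why $F_t$ is closed.

\begin{definition}\label{def:tree}
Let $A\notin\cI$ be Suslin. We construct a rooted tree $T$. We write $|t|$ for the depth of a node, the root $o$ having
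depth $0$, and we write $s\succeq t$ if $s$ is $t$ or a descendant of $t$. Each node $t$ is given a thick set $E_t$ of
$d'$-diameter at most $2^{-|t|}$ and a finite list of partial witnesses for $E_t$. We say that $t$ \emph{carries} the set
$S(\cC,\emptyset)$ if some $(\cC,u)$ is on its list. We require the following.
\begin{itemize}
\item[(T1)] The root carries $A$.
\item[(T2)] If $s$ is a child of $t$, then $E_s\subseteq E_t$, and each $(\cC,u)$ on the list of $t$ has an extension
$(\cC,u\conc i)$ on the list of $s$.
\item[(T3)] Each node $t$ has a distinguished child $t^*$, which carries $N(\ov{E_t})$.
\end{itemize}
The root is provided by Lemma~\ref{lem:ext}. Given a node $t$, the set $E_t\setminus N(\ov{E_t})$ is $\bP$-porous by (P1), so
$H=E_t\cap N(\ov{E_t})$ is not in $\cI$. By (A1) there is a scheme $\cC$ with $S(\cC,\emptyset)=N(\ov{E_t})$. Applying
Lemma~\ref{lem:ext} to $H$, with the list of $t$ enlarged by $(\cC,\emptyset)$, we obtain $t^*$. Whenever we create the root
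or a satellite $t$, we create with it the whole \emph{spine} $t,t^*,t^{**},\dots$. For any node $t$, the closures of the sets along
$t,t^*,t^{**},\dots$ shrink to a point $z_t\in\ov{E_t}$. Note that $z_{t^*}=z_t$.

Let $T_1$ be the spine of the root. Suppose that $T_n$ has been constructed. For $t\in T_n$ put
\begin{gather*}
Z_n(t)=\{z_s\colon s\in T_n,\ s\succeq t\},\qquad r_n(t)=2^{-n(|t|+1)},\\
\eps_n(t)=\min\bigl\{2^{-n}r_n(t),\ \tfrac12\varphi\bigl(\tfrac12r_{n+1}(t)\bigr)\bigr\},\\
Y_n(t)=\{y\in E_t\colon\dist(y,Z_n(t^*))<r_n(t)\}.
\end{gather*}
At \emph{stage $n$} we choose, for every $t\in T_n$ with $|t|\le n$, an $\eps_n(t)$-separated set $W_n(t)\subseteq Y_n(t)$.
For each $w\in W_n(t)$ we add a new child $s$ of $t$, the \emph{satellite at $w$}, with
\[
E_s\subseteq E_t\cap B(w,\eps_n(t)/4).
\]
This is possible by Lemma~\ref{lem:ext}, because $E_t$ is thick and $w\in E_t$. Let $T_{n+1}$ consist of $T_n$ and the spines
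of these satellites, and let $T=\bigcup_nT_n$. Finally, let $F_t$ be the closure of $\{z_s\colon s\in T,\ s\succeq t\}$.
\end{definition}

We have left the choice of the sets $W_n(t)$ open, and the next two lemmas hold for every choice. Clearly
$\emptyset\ne F_s\subseteq F_t\subseteq\ov{E_t}$ whenever $s\succeq t$. Let $M$ be the space of infinite branches of $T$, with
its usual complete ultrametric. Its basic open sets are the sets $[t]$ of branches through a node $t$. For $b\in M$ let $h(b)$
be the unique point of $\bigcap_{t\in b}\ov{E_t}$. The map $h$ is continuous, because $E_t$ has $d'$-diameter at most $2^{-|t|}$.

\begin{lemma}\label{lem:tree}
Let $t\in T$.
\begin{enumerate}
\item[(a)] If $t\in T_n$ and $x\in F_t$, then $\dist(x,Z_n(t))<3r_n(t)$.
\item[(b)] $F_t$ is the union of the sets $F_s$, where $s$ ranges over the children of $t$.
\item[(c)] $F_t=h([t])$, and $F_t$ is contained in every set carried by $t$.
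\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m\ge n$. A point of $Z_{m+1}(t)\setminus Z_m(t)$ has the form $z_s$, where $s$ is a satellite added at stage $m$
to some node $p\in T_m$ with $p\succeq t$. Then
\[
\dist(z_s,Z_m(p^*))\le r_m(p)+\tfrac14\eps_m(p)\le\tfrac98r_m(p)\le\tfrac98r_m(t),
\]
and $Z_m(p^*)\subseteq Z_m(t)$. So every point of $Z_{m+1}(t)$ is at distance at most $\frac98r_m(t)$ from $Z_m(t)$. Since
$r_{m+1}(t)\le\frac12r_m(t)$, every point of $\bigcup_{m\ge n}Z_m(t)$ is at distance at most $\frac94r_n(t)$ from $Z_n(t)$.
The same then holds for the closure of this union, which is $F_t$.

(b) The union in question is contained in $F_t$. It contains $z_s$ for every $s\succeq t$, as $z_t=z_{t^*}$. So it is enough
to show that it is closed.

Consider the satellites $s$ of $t$ added at stage $n$. The corresponding sets $F_s$ lie in closed balls of radius
$\eps_n(t)/4$ around the points of $W_n(t)$. Hence any two of them are at distance at least $\eps_n(t)/2$, and all of them
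lie in the $2r_n(t)$-neighborhood of $Z_n(t^*)\subseteq F_{t^*}$. Now let $x\notin F_{t^*}$ and $\rho=\dist(x,F_{t^*})>0$.
The ball $B(x,\rho/2)$ misses the sets $F_s$ from all stages with $2r_n(t)<\rho/2$. For each of the finitely many other
stages, $B(x,\eps_n(t)/4)$ meets at most one of the sets $F_s$ from that stage. Thus the closed sets $F_s$, for $s$ a
satellite of $t$, form a locally finite family on $X\setminus F_{t^*}$. Their union with $F_{t^*}$ is therefore closed.

(c) For $b\in M$, the sets $F_s$ with $s\in b$ are nonempty, closed and decreasing, and $F_s\subseteq\ov{E_s}$. So they
shrink to $h(b)$, which gives $h([t])\subseteq F_t$. Conversely, if $x\in F_t$, repeated use of (b) gives a branch $b$ through $t$
with $x\in F_s$ for all $s\in b$. Then $x=h(b)$.

Let $(\cC,u)$ be on the list of $t$, and let $b\in[t]$. By (T2), the successive extensions of $u$ along $b$ form a sequence
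$\nu\in\omega^\omega$ such that each $C_{\nu\res k}$ contains $E_s$ for some $s\in b$. The sets $C_{\nu\res k}$ are closed,
so $h(b)\in\bigcap_kC_{\nu\res k}\subseteq S(\cC,\emptyset)$.
\end{proof}

In particular $F=F_o=h(M)$ is a closed subset of $A$, and for every $t\in T$,
\begin{equation}\label{eq:core}
F_{t^*}\subseteq N(\ov{E_t}).
\end{equation}
Since $r_n(t^*)=2^{-n}r_n(t)$, part (a) also gives
\begin{equation}\label{eq:close}
\dist(x,Z_n(t^*))<3\cdot2^{-n}r_n(t)\qquad(t\in T_n,\ x\in F_{t^*}).
\end{equation}
The following is Foran's argument in our setting.

\begin{lemma}\label{lem:foran}
Suppose that $\neg\bP(x,F_t)$ for all $t\in T$ and $x\in F_{t^*}$. Then $h^{-1}(D)$ is nowhere dense in $M$ for every
$\bP$-porous set $D$, and $F\notin\cI$.
\end{lemma}

\begin{proof}
Given $t$, we find $s\succeq t$ with $F_s\cap D=\emptyset$. If $F_t\not\subseteq\ov D$, take $b\in[t]$ with
$h(b)\notin\ov D$. By continuity of $h$, any sufficiently deep node $s$ of $b$ will do. If $F_t\subseteq\ov D$, take $s=t^*$.
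A point $x\in F_{t^*}\cap D$ would satisfy $\bP(x,D)$, and hence $\bP(x,F_t)$ by (P3) and (P1), contrary to the hypothesis.
This proves the first statement. The second follows from the Baire category theorem in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Carry out the construction with each $W_n(t)$ a \emph{maximal} $\eps_n(t)$-separated subset of $Y_n(t)$. If $X$ is separable,
these sets are countable, so $T$ is countable and $M$ is separable. Fix $t\in T$ and $x\in F_{t^*}$. By \eqref{eq:core}, (A2) and
Lemma~\ref{lem:foran}, it is enough to show that $F_t$ $\varphi$-shadows $\ov{E_t}$ at $x$. Certainly $x\in F_t$.

Let $y\in\ov{E_t}\setminus\{x\}$ be close to $x$, and let $n$ be such that
\[
\tfrac12r_{n+1}(t)<d(x,y)\le\tfrac12r_n(t).
\]
If $y$ is close enough to $x$, then $t\in T_n$ and $n\ge\max\{3,|t|\}$. By \eqref{eq:close},
\[
\dist(y,Z_n(t^*))<\tfrac12r_n(t)+\tfrac38r_n(t)<r_n(t).
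\]
So $y$ is in the closure of $Y_n(t)$, and by maximality $\dist(y,W_n(t))\le\eps_n(t)$. Each $w\in W_n(t)$ is at distance at most
$\eps_n(t)/4$ from a point of $F_t$, namely $z_s$ for the satellite $s$ at $w$. Therefore
\[
\dist(y,F_t)\le2\eps_n(t)\le\varphi\bigl(\tfrac12r_{n+1}(t)\bigr)\le\varphi(d(x,y)).\qedhere
\]
\end{proof}

Examples~\ref{ex:ord}--\ref{ex:g} now give the following.

\begin{corollary}\label{cor:list}
In a topologically complete metric space, every Suslin set which is not $\sigma$-strongly porous contains a closed set which
is not $\sigma$-strongly porous. The same holds for $\langle g\rangle$-porosity, for ordinary and lower porosity, and, in Banach
spaces, for symmetric and $c$-symmetric porosity.
\end{corollary}

\begin{remark}\label{rem:dc}
If $X$ is locally compact, we can choose $E_o$ with compact closure, and then $F$ is compact. If $X$ is separable, the whole proof
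goes through in $\zf+\dc$. Each stage involves only countably many choices, and a maximal $\eps$-separated subset of a given set can be
picked greedily along a countable cover of $X$ by sets of diameter less than $\eps$.
\end{remark}

\section{Applications of the Tree}\label{sec:app}

We first consider compact subsets. In an infinite dimensional Banach space every compact set is strongly porous, as one sees by
applying Riesz's lemma to a finite dimensional subspace which nearly contains it. So ``closed'' cannot be replaced by ``compact''
in Theorem~\ref{thm:main}. Directional porosity behaves differently. At each stage we need only look along finitely many directions,
and for this finitely many satellites are enough.

\begin{theorem}\label{thm:dir}
Let $X$ be a separable Banach space. Every analytic set $A\subseteq X$ which is not $\sigma$-directionally porous contains a compact
set which is not $\sigma$-directionally porous.
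\end{theorem}

\begin{proof}
Let $\bP$ be directional porosity, which is admissible by Example~\ref{ex:dir}. Fix a dense sequence in $X$, and let $K_n$ be the
closed unit ball of the span of its first $n$ terms. We use the tree of Definition~\ref{def:tree} with all the sets $W_n(t)$ finite.
By induction, $T_n$ is then a union of finitely many spines. It has finitely many nodes of depth at most $n$, and each $Z_n(t)$ is finite.

To define $W_n(t)$, let $W'_n(t)$ be a maximal $\eps_n(t)$-separated subset of $Y_n(t)$. It is nonempty, since
$z_t\in Z_n(t^*)\cap\ov{E_t}$. The set
\[
L_n(t)=Z_n(t^*)+\tfrac12r_n(t)K_n
\]
is compact. It is covered by the open sets $\{p\colon\|p-w\|<\dist(p,W'_n(t))+\eps_n(t)\}$ for $w\in W'_n(t)$. So we may choose a
finite $W_n(t)\subseteq W'_n(t)$ with
\begin{equation}\label{eq:finite}
\dist(p,W_n(t))<\dist(p,W'_n(t))+\eps_n(t)\qquad(p\in L_n(t)).
\end{equation}

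By Lemma~\ref{lem:tree}(a), the closed set $F\subseteq A$ lies in the $3\cdot2^{-n}$-neighborhood of the finite set $Z_n(o)$ for
every $n$. Hence $F$ is compact. It remains to verify the hypothesis of Lemma~\ref{lem:foran}. Fix $t\in T$ and $x\in F_{t^*}$.
As $\bigcup_mK_m$ is dense in the unit ball, it is enough to show that for each $m$ and $v\in K_m$,
\begin{equation}\label{eq:goal}
\dist(x+\lambda v,F_t)=o(\lambda)\qquad(\lambda\to0^+).
\end{equation}

For small $\lambda>0$, let $n$ be such that $\frac12r_{n+1}(t)<\lambda\le\frac12r_n(t)$. Then $n\to\infty$ as $\lambda\to0$, so
we may assume that $t\in T_n$ and $n\ge\max\{m,|t|\}$. We have $r_n(t)<2^{|t|+2}\lambda$, and hence
\[
\eps_n(t)\le2^{-n}r_n(t)=o(\lambda).
\]
By \eqref{eq:close} there is $z\in Z_n(t^*)$ with $\|x-z\|=o(\lambda)$. The point $p=z+\lambda v$ is in $L_n(t)$. By
\eqref{eq:core}, $E_t$ is not directionally porous at $x$. So there is $y\in E_t$ with $\|y-(x+\lambda v)\|=o(\lambda)$, and hence
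$\|y-p\|=o(\lambda)$. For small $\lambda$ we get $\|y-z\|\le\lambda+o(\lambda)<r_n(t)$, that is, $y\in Y_n(t)$. By maximality,
$\dist(p,W'_n(t))\le\|p-y\|+\eps_n(t)=o(\lambda)$. Now \eqref{eq:finite} gives $\dist(p,W_n(t))=o(\lambda)$. Every point of
$W_n(t)$ is at distance at most $\eps_n(t)/4$ from $F_t$, and $\|p-(x+\lambda v)\|=o(\lambda)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}
In a separable Banach space, every dense $G_\delta$ set contains a compact set which is not $\sigma$-directionally porous. In
particular, there is such a compact set of Hausdorff dimension $0$.
\end{corollary}

\begin{proof}
Directionally porous sets are nowhere dense, so Theorem~\ref{thm:dir} applies to every dense $G_\delta$ set. If $(x_i)$ is a dense
sequence, then $\bigcap_k\bigcup_iB(x_i,2^{-i-k})$ is a dense $G_\delta$ set of Hausdorff dimension $0$.
\end{proof}

We now turn to arbitrary sets. In $\zfc$ some definability is needed, since a Bernstein set in $\R$ is not meager and its closed
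subsets are countable. Also, Brendle \cite{Bre} showed in $\zfc$ that a union of $\aleph_1$ many $\sigma$-porous subsets of $\R$ need not
be $\sigma$-porous. Both phenomena disappear under $\ad$. Games for porosity ideals were studied in \cite{FZ} and \cite{DPZ}, and
determinacy was applied to the inscribing problem for projective sets, in a compact setting, in \cite{RR}. In the game below, player~$\I$
may revise each digit of the point finitely often. This lets player~$\II$ reveal the holes one at a time, even when infinitely many of
them occur at the same scale.

\begin{theorem}\label{thm:ad}
Assume $\zf+\dc+\ad$. Let $\bP$ be an admissible relation on a separable, topologically complete metric space $X$.
\begin{enumerate}
\item[(i)] Every set $A\subseteq X$ which is not $\sigma$-$\bP$-porous contains a closed set which is not $\sigma$-$\bP$-porous.
For directional porosity in a separable Banach space, this set can be taken compact.
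\item[(ii)] Every wellordered union of $\sigma$-$\bP$-porous sets is $\sigma$-$\bP$-porous.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that every $A\notin\cI$ has an analytic subset which is not in $\cI$. Fix a continuous surjection
$\pi\colon\omega^\omega\to X$ and a base $(U_i)_{i\in\omega}$ for $X$ with $U_0=\emptyset$. In round $n$ of the game, $\I$ plays
$s_n\in\omega^{<\omega}$, and then $\II$ plays a pair $(j_n,i_n)\in\omega^2$. Let $V_j=\bigcup\{U_{i_n}\colon j_n=j\}$. Player~$\I$
wins if all of the following hold.
\begin{itemize}
\item There is $\nu\in\omega^\omega$ such that, for each $k$, $s_n$ extends $\nu\res k$ for all large $n$.
\item The point $x=\pi(\nu)$ is in $A$.
\item For every $j$, either $x\in V_j$ or $\neg\bP(x,X\setminus V_j)$.
\end{itemize}
By $\ad$ this game is determined.

Suppose that $\II$ has a winning strategy $\tau$. Let $p$ be a position consistent with $\tau$ in which $\I$ is to move, and let
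$u\in\omega^{<\omega}$. Let $V(p,u)$ be the union of all the basic sets which $\tau$ puts into $V_{|u|}$, either during $p$ or during
some continuation of $p$ in which all further moves of $\I$ extend $u$. By (P1), the set
\[
D(p,u)=\{x\in X\setminus V(p,u)\colon\bP(x,X\setminus V(p,u))\}
\]
is $\bP$-porous. There are only countably many such sets, so some $x=\pi(\nu)\in A$ lies in none of them. We construct positions
$p_0\subsetneq p_1\subsetneq\cdots$ consistent with $\tau$, starting from the empty one, such that the moves of $\I$ in
$p_{j+1}\setminus p_j$ extend $\nu\res j$. If $x\in V(p_j,\nu\res j)$, we choose $p_{j+1}$ so that by then $\tau$ has put into $V_j$
a set containing $x$. Otherwise $\I$ simply plays $\nu\res j$. In the resulting run the moves of $\I$ converge to $\nu$, and
$V_j\subseteq V(p_j,\nu\res j)$ for every $j$. If the first case occurred at step $j$, then $x\in V_j$. If the second occurred, then
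$x\notin D(p_j,\nu\res j)$ gives $\neg\bP(x,X\setminus V(p_j,\nu\res j))$, and so $\neg\bP(x,X\setminus V_j)$ by (P1). Thus $\I$ wins
this run, a contradiction.

So $\I$ has a winning strategy. When $\I$ follows it, the point $x$ is a Borel function of the sequence of moves of $\II$. The range
$S$ of this function is an analytic subset of $A$. Suppose that $S\subseteq\bigcup_jD_j$ with each $D_j$ $\bP$-porous. Let $\II$
enumerate all the pairs $(j,i)$ with $U_i\cap D_j=\emptyset$, so that $V_j=X\setminus\ov{D_j}$. The resulting point $x$ is in some
$D_j$. Then $x\notin V_j$, and $\bP(x,X\setminus V_j)$ holds by (P3), so $\I$ loses. This contradiction shows that $S\notin\cI$.

Part (i) follows by applying Theorem~\ref{thm:main} or Theorem~\ref{thm:dir} to $S$. Both are available in $\zf+\dc$, by
Remark~\ref{rem:dc}.

For (ii), suppose that $A=\bigcup_{\alpha<\theta}A_\alpha$ is not in $\cI$, although each $A_\alpha$ is. Apply Theorem~\ref{thm:main}
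to an analytic set $S\subseteq A$ with $S\notin\cI$. We get a nonempty Polish space $M$ and a map $h\colon M\to A$ such that every
$h^{-1}(A_\alpha)$ is meager. These sets cover $M$. But under $\ad$ all subsets of Polish spaces have the Baire property, so a
wellordered union of meager sets is meager by the Kuratowski--Ulam theorem (see \cite[8.49]{Kec}). This contradicts the Baire
category theorem.
\end{proof}

We close with two questions. In a nonseparable Banach space directional porosity still satisfies (A2), but our verification of (A1)
breaks down. Does every Suslin set which is not $\sigma$-directionally porous contain a closed set with the same property there?
Also, Example~\ref{ex:density} shows that some stability is needed in Theorem~\ref{thm:main}. Is it enough to assume (A2) with a gauge
which depends on $E$ and $x$?

\begin{thebibliography}{99}

\bibitem{Bre} J. Brendle, \emph{The additivity of porosity ideals}, Proc. Amer. Math. Soc. \textbf{124} (1996), 285--290.

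\bibitem{CFJ} L. Crone, L. Fishman, and S. Jackson, \emph{Hausdorff dimension regularity properties and games}, Israel J. Math.
\textbf{248} (2022), 481--500.

\bibitem{CR} M. C\'uth and M. Rmoutil, \emph{$\sigma$-porosity is separably determined}, Czechoslovak Math. J. \textbf{63} (2013),
219--234.

\bibitem{CRZ} M. C\'uth, M. Rmoutil, and M. Zelen\'y, \emph{On separable determination of $\sigma$-$\mathbf P$-porous sets in Banach
spaces}, Topology Appl. \textbf{180} (2015), 64--84.

\bibitem{DPZ} M. Dole\v{z}al, D. Preiss, and M. Zelen\'y, \emph{Infinite games and $\sigma$-porosity}, Israel J. Math. \textbf{215}
(2016), 441--457.

\bibitem{Dol} E. P. Dol\v{z}enko, \emph{Boundary properties of arbitrary functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31}
(1967), 3--14.

\bibitem{FZ} I. Farah and J. Zapletal, \emph{Four and more}, Ann. Pure Appl. Logic \textbf{140} (2006), 3--39.

\bibitem{For} J. Foran, \emph{Continuous functions need not have $\sigma$-porous graphs}, Real Anal. Exchange \textbf{11} (1985/86),
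194--203.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{LPT} J. Lindenstrauss, D. Preiss, and J. Ti\v{s}er, \emph{Fr\'echet differentiability of Lipschitz functions and porous sets
in Banach spaces}, Annals of Mathematics Studies, vol. 179, Princeton University Press, 2012.

\bibitem{Rmo} M. Rmoutil, \emph{Products of non-$\sigma$-lower porous sets}, Czechoslovak Math. J. \textbf{63} (2013), 205--217.

\bibitem{RR} D. Rojas-Rebolledo, \emph{Using determinacy to inscribe compact non-$\sigma$-porous sets into non-$\sigma$-porous
projective sets}, Real Anal. Exchange \textbf{32} (2006/07), 55--66.

\bibitem{Zaj76} L. Zaj\'{\i}\v{c}ek, \emph{Sets of $\sigma$-porosity and sets of $\sigma$-porosity $(q)$}, \v{C}asopis P\v{e}st. Mat.
\textbf{101} (1976), 350--359.

\bibitem{Zaj05} L. Zaj\'{\i}\v{c}ek, \emph{On $\sigma$-porous sets in abstract spaces}, Abstr. Appl. Anal. (2005), no.~5, 509--534.

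\bibitem{ZZlower} L. Zaj\'{\i}\v{c}ek and M. Zelen\'y, \emph{Inscribing closed non-$\sigma$-lower porous sets into Suslin
non-$\sigma$-lower porous sets}, Abstr. Appl. Anal. (2005), no.~3, 221--227.

\bibitem{Zap} J. Zapletal, \emph{Hypergraphs and proper forcing}, arXiv:1710.10650.

\bibitem{ZP} M. Zelen\'y and J. Pelant, \emph{The structure of the $\sigma$-ideal of $\sigma$-porous sets}, Comment. Math. Univ.
Carolin. \textbf{45} (2004), 37--72.

\bibitem{ZZ} M. Zelen\'y and L. Zaj\'{\i}\v{c}ek, \emph{Inscribing compact non-$\sigma$-porous sets into analytic non-$\sigma$-porous
sets}, Fund. Math. \textbf{185} (2005), 19--39.

\end{thebibliography}

\end{document}
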